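\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Sym}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}

\title[Commuting Dilations and Equipoints]
{Commuting Dilations, the Matrix Cube Constant\\ and Equipoints: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To dilate a matrix is to realize it as a corner of a Hilbert space operator.
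Helton, Klep, McCullough and Schweighofer proved that the symmetric $d\times d$
contractions, divided by a constant $\vartheta(d)$, dilate all at once to
commuting self-adjoint contractions. They showed that the constant is sharp and
expressed it through gamma and beta functions.

This article gives a short, self-contained proof of these results for every $d$.
The long step in the original argument is a comparison of the possible signatures
of a quadratic form. Here the signature is treated as a real variable, and the
comparison comes down to the sign of one derivative. That sign is supplied by a
two-sided bound on the equipoint of a beta distribution. The two conjectures on
beta distributions posed by the same authors are proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

The matrix cube problem asks if a linear matrix inequality holds at every point of
$[-1,1]^g$. Ben-Tal and Nemirovski \cite{BtN} found a tractable relaxation of this
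problem and bounded its error, for $d\times d$ coefficients, by a constant
$\vt(d)$ independent of $g$. Helton, Klep, McCullough and Schweighofer \cite{HKMS}
identified $\vt(d)$ as the exact price of dilating symmetric matrices to commuting
operators, and computed it. Bluhm and Nechita \cite{BN} later treated the complex
matrix cube, drawing in part on that computation, and connected it with quantum
steering.

Our purpose is to reprove Theorems 1.1 and 1.2 of \cite{HKMS} in full. The tools are
separation of convex sets, calculus, and textbook properties of the gamma function
and the beta distribution. No result of \cite{BtN,HKMS,BN} is assumed. We begin
with the statements and with an account of which ideas are borrowed.

\subsection{Simultaneous dilations}

Let $\Sym_d$ be the space of real symmetric $d\times d$ matrices. A tuple
$(X_j)$ from $\Sym_d$ \textbf{dilates} to a tuple $(T_j)$ of operators on a Hilbert
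space $\cH$ if $X_j=V^*T_jV$ for all $j$ and a single isometry $V:\R^d\to\cH$.
Hilbert spaces are real; a complex one is viewed as real by taking the real part
of its inner product. A \textbf{contraction} is an operator of norm at most one.
Writing $d\xi$ for the uniform probability measure on the unit sphere
$S^{d-1}\subseteq\R^d$, define
\begin{equation}\label{eq:theta}
 \frac1{\vt(d)}=\min_{\substack{B\in\Sym_d\\ \tr|B|=d}}\
 \int_{S^{d-1}}|\xi^*B\xi|\,d\xi .
\end{equation}
The minimum exists and is positive by compactness. Clearly $\vt(1)=1$.

\begin{thm}[{\cite[Theorem 1.1]{HKMS}}]\label{thm:dilate}
Fix $d\in\N$.
\begin{enumerate}
\item There exist a Hilbert space $\cH$, an isometry $V:\R^d\to\cH$ and a
commuting family $\mathscr C_d$ of self-adjoint contractions on $\cH$ such that
every contraction $X\in\Sym_d$ satisfies $X/\vt(d)=V^*TV$ for some
$T\in\mathscr C_d$.
\item If $0<\vt'<\vt(d)$, then there are finitely many contractions
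$X_1,\dots,X_g\in\Sym_d$ such that $(X_1/\vt',\dots,X_g/\vt')$ has no dilation to
commuting self-adjoint contractions.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is proved in Section \ref{sec:dilate} and part (2) in
Section \ref{sec:sharp}.
\end{proof}

The proof of (1) is a dual form of the estimate in \cite{BtN}. It uses the rank
one resolution of the identity over the sphere, familiar from Werner's hidden
variable model \cite{Wer}. The matrices used for (2) are those of
\cite[Section 5]{HKMS}. We test them directly, without passing through free
spectrahedra.

\subsection{The value of $\vt(d)$}

For $\al,\be>0$ and $p\in[0,1]$, the beta density and the regularized incomplete
beta function are
\[
 \varrho_{\al,\be}(z)=\frac{\Gamma(\al+\be)}{\Gamma(\al)\Gamma(\be)}\,
 z^{\al-1}(1-z)^{\be-1},\qquad
 I_p(\al,\be)=\int_0^p\varrho_{\al,\be}(z)\,dz .
\]
Let $J(s,t;a,b)$ be the diagonal matrix having $s$ entries $a$ followed by $t$
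entries $-b$.

\begin{thm}[{\cite[Theorem 1.2]{HKMS}}]\label{thm:value}
Let $d\ge2$, $s=\lceil d/2\rceil$ and $t=\lfloor d/2\rfloor$. Exactly one pair
$a,b\ge0$ satisfies
\begin{equation}\label{eq:ab}
 sa+tb=d,\qquad
 I_{\frac a{a+b}}\Big(\frac t2,\frac s2+1\Big)
 =I_{\frac b{a+b}}\Big(\frac s2,\frac t2+1\Big).
\end{equation}
The matrix $J(s,t;a,b)$ attains the minimum in \eqref{eq:theta}, and
\[
 \frac1{\vt(d)}=2I_{\frac b{a+b}}\Big(\frac s2,\frac t2+1\Big)-1 .
\]
If $d$ is even, then $a=b=1$ and
\[
 \frac1{\vt(d)}=2I_{\frac12}\Big(\frac d4,\frac d4+1\Big)-1
 =\frac{\Gamma\big(\frac12+\frac d4\big)}{\sqrt\pi\,\Gamma\big(1+\frac d4\big)} .
\]
\end{thm}

\begin{proof}
See Section \ref{sec:finish}.
\end{proof}

As in \cite{HKMS}, averaging over permutations leaves one candidate for each
signature $(s,t)$, and the difficulty is to show that the balanced signature wins.
Sections 10--12 of \cite{HKMS} do this in steps of two. They use a half-integer
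version of Simmons' inequality \cite{Sim}, proved by the method of Perrin and
Redside \cite{PR}, together with several boundary cases, estimates for gamma
quotients, and machine checks in low dimensions. All of this is replaced here by
the next two theorems, whose proofs do not distinguish cases by parity or size.

\subsection{Probabilistic theorems}

Following \cite{HKMS}, the \textbf{equipoint} $e=e_{\al,\be}\in(0,1)$ is the solution
of
\begin{equation}\label{eq:equi}
 I_e(\al,\be+1)+I_e(\al+1,\be)=1 .
\end{equation}
It exists and is unique, because the left side increases strictly and continuously
from $0$ to $2$. Put
\begin{equation}\label{eq:kappa}
 \ka(\al,\be)=2I_e(\al,\be+1)-1=1-2I_e(\al+1,\be).
\end{equation}

\begin{thm}\label{thm:bounds}
If $\al>\be>0$ are real, then
\begin{equation}\label{eq:bounds}
 \frac{\al+\frac12}{\be+\frac12}<\frac{e_{\al,\be}}{1-e_{\al,\be}}<\frac\al\be .
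\end{equation}
\end{thm}

\begin{thm}\label{thm:mono}
For each real $n>0$, the function $\al\mapsto\ka(\al,n-\al)$ is strictly
increasing on $[\frac n2,n)$.
\end{thm}

\begin{proof}[Proofs]
See Sections \ref{sec:bounds} and \ref{sec:mono}, respectively.
\end{proof}

The upper bound in \eqref{eq:bounds} says that $e_{\al,\be}<\al/(\al+\be)$. This is
Simmons' inequality for real parameters. It and Theorem \ref{thm:mono} are the two
conjectures of \cite[Section 1.8]{HKMS}, where the function in the second
conjecture is $\Phi=(1+\ka)/2$. We know of no earlier proof of either. The lower
bound sharpens the estimate $e_{\al,\be}\ge(\al+1)/(\al+\be+2)$ of \cite{HKMS}.

The device behind Theorem \ref{thm:bounds}, folding a density at a point and
counting sign changes, is classical for inequalities between mean, median and
mode \cite{GM,vZ}. See \cite{AOW} for other sign change arguments involving beta
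distributions.

\subsection{Reader's guide}

Sections \ref{sec:dilate} and \ref{sec:sharp} contain the operator theory.
Section \ref{sec:reduce} expresses $\vt(d)$ through $\ka$. The new ideas are in
Sections \ref{sec:bounds} and \ref{sec:mono}, which involve no matrices.
Section \ref{sec:finish} concludes the proof of Theorem \ref{thm:value}.

\section{Dilating by Averaging over the Sphere}\label{sec:dilate}

This section constructs the commuting family. Let $\cH=L^2(S^{d-1})$ and
$(Vx)(\xi)=\sqrt d\,\xi^*x$. Since $\int\xi\xi^*\,d\xi=I/d$, the map $V$ is an
isometry. Let $\mathscr C_d$ consist of the operators $M_f$ of multiplication by
real functions $f$ with $\|f\|_\infty\le1$. These are commuting self-adjoint
contractions, and
\[
 V^*M_fV=d\int_{S^{d-1}}f(\xi)\,\xi\xi^*\,d\xi .
\]

\begin{proof}[Proof of Theorem {\rm\ref{thm:dilate}(1)}]
The set $K=V^*\mathscr C_dV\subseteq\Sym_d$ is convex. It is compact, being a
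weak-$*$ continuous image of the unit ball of $L^\infty(S^{d-1})$. Suppose
$X\in\Sym_d$ is a contraction and $X/\vt(d)\notin K$. Then some $B\in\Sym_d$,
normalized by $\tr|B|=d$, separates $X/\vt(d)$ strictly from $K$. Taking
$f(\xi)=\sgn(\xi^*B\xi)$ gives
\[
 \frac{\tr(BX)}{\vt(d)}>\tr(BV^*M_fV)=d\int_{S^{d-1}}|\xi^*B\xi|\,d\xi
 \ge\frac d{\vt(d)} .
\]
This contradicts $\tr(BX)\le\|X\|\tr|B|\le d$.
\end{proof}

\section{The Constant $\vt(d)$ is Sharp}\label{sec:sharp}

Here a minimizer in \eqref{eq:theta} is turned into a finite tuple that admits no
better dilation.

\begin{proof}[Proof of Theorem {\rm\ref{thm:dilate}(2)}]
Let $B$ be a minimizer and let $R=\sgn B$, so that $\|R\|\le1$ and $\tr(BR)=d$.
For each unit vector $\xi$, the Haar average of $|\xi^*U^*BU\xi|$ over $U\in O(d)$
is $1/\vt(d)<1/\vt'$. The integrand is uniformly continuous in $(U,\xi)$, so
Riemann sums approximate this average uniformly in $\xi$. Hence there are
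$U_1,\dots,U_g\in O(d)$ and weights $c_j\ge0$ with sum $1$ such that the matrices
$B_j=c_jU_j^*BU_j$ satisfy
\begin{equation}\label{eq:M}
 M:=\max_{\xi\in S^{d-1}}\sum_{j=1}^g|\xi^*B_j\xi|<\frac1{\vt'} .
\end{equation}
The contractions $X_j=U_j^*RU_j$ satisfy $\sum_j\tr(B_jX_j)=d$.

Suppose $X_j/\vt'=W^*T_jW$, where $W$ is an isometry and the $T_j$ are commuting
self-adjoint contractions. For $\eps\in\{-1,1\}^g$ set
\[
 G_\eps=W^*\Big(\prod_{j=1}^g\frac{I+\eps_jT_j}2\Big)W .
\]
A product of commuting positive operators is positive, so $G_\eps\succeq0$.
Summing over the signs gives $\sum_\eps G_\eps=I$ and
$\sum_\eps\eps_jG_\eps=X_j/\vt'$. Since $\sum_j\eps_jB_j\preceq MI$ for every
$\eps$,
\[
 \frac d{\vt'}=\sum_j\frac{\tr(B_jX_j)}{\vt'}
 =\sum_\eps\tr\Big(G_\eps\sum_j\eps_jB_j\Big)\le M\sum_\eps\tr G_\eps=Md ,
\]
contrary to \eqref{eq:M}.
\end{proof}

\begin{rem}
The same matrices show that the error bound of \cite{BtN} cannot be lowered, which
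is \cite[Theorem 1.7]{HKMS}. Indeed, $A_j=B_j/M$ satisfy $\sum x_jA_j\preceq I$ on
$[-1,1]^g$. But the quadratic form of $\sum A_j\otimes X_j$ takes the value
$\frac1d\sum\tr(A_jX_j)=1/M>\vt'$ at the unit vector
$d^{-1/2}\sum_iv_i\otimes v_i$, where $(v_i)$ is the standard basis of $\R^d$.
\end{rem}

\section{The Minimization in Terms of Beta Functions}\label{sec:reduce}

This section reduces \eqref{eq:theta} to finitely many values of $\ka$. The
reduction and the product formula \eqref{eq:product} are due to \cite{HKMS}, and
short proofs are included.

\begin{lem}\label{lem:two}
Let $s,t\in\N$ and $a,b\ge0$ with $s+t=d=sa+tb$. Then
\[
 \int_{S^{d-1}}|\xi^*J(s,t;a,b)\xi|\,d\xi\ge\ka\Big(\frac s2,\frac t2\Big),
\]
with equality when $b/(a+b)=e_{s/2,\,t/2}$.
\end{lem}

\begin{proof}
Put $\al=s/2$, $\be=t/2$, $e=e_{\al,\be}$ and $\ka=\ka(\al,\be)$. The random
variable $Z=\xi_1^2+\dots+\xi_s^2$ has density $\varrho_{\al,\be}$, and
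$\xi^*J(s,t;a,b)\xi=aZ-b(1-Z)$. Since
$z\varrho_{\al,\be}(z)=\frac sd\varrho_{\al+1,\be}(z)$ and
$(1-z)\varrho_{\al,\be}(z)=\frac td\varrho_{\al,\be+1}(z)$, the definition
\eqref{eq:kappa} gives
\[
 \E\big[Z\sgn(Z-e)\big]=\frac sd\,\ka,\qquad
 \E\big[(1-Z)\sgn(Z-e)\big]=-\frac td\,\ka .
\]
Therefore
\[
 \E\,|aZ-b(1-Z)|\ge\E\big[(aZ-b(1-Z))\sgn(Z-e)\big]=\frac{sa+tb}d\,\ka=\ka .
\]
If $b/(a+b)=e$, then $aZ-b(1-Z)=(a+b)(Z-e)$ and equality holds.
\end{proof}

\begin{prop}\label{prop:reduce}
For $d\ge2$,
\[
 \frac1{\vt(d)}=\min\Big\{\ka\Big(\frac s2,\frac t2\Big):
 s,t\in\N,\ s+t=d,\ s\ge t\Big\}.
\]
\end{prop}

\begin{proof}
Each value on the right is attained by an admissible matrix in \eqref{eq:theta},
by Lemma \ref{lem:two}. Conversely, let $\tr|B|=d$. The integral in
\eqref{eq:theta} is convex in $B$ and invariant under orthogonal conjugation. So
we may take $B$ diagonal, with $s$ nonnegative entries followed by $t$ negative
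ones. Averaging over the permutations of each block does not increase the integral
and yields $J(s,t;a,b)$ with $a,b\ge0$ and $sa+tb=d$. If $st=0$, this matrix is
$\pm I$ and its integral is $1$, which exceeds every value of $\ka$. Otherwise,
change its sign and swap the blocks if necessary to get $s\ge t$, and apply
Lemma \ref{lem:two}.
\end{proof}

\begin{lem}\label{lem:product}
For $\al,\be>0$ and $e=e_{\al,\be}$,
\begin{equation}\label{eq:product}
 \ka(\al,\be)=\frac{\Gamma(\al+\be+1)}{\Gamma(\al+1)\Gamma(\be+1)}\,
 e^\al(1-e)^\be .
\end{equation}
\end{lem}

\begin{proof}
Let $C$ be the gamma quotient in \eqref{eq:product}. Then
\begin{equation}\label{eq:densities}
 \varrho_{\al,\be+1}(z)=C\al\,z^{\al-1}(1-z)^\be,\qquad
 \varrho_{\al+1,\be}(z)=C\be\,z^\al(1-z)^{\be-1}.
\end{equation}
The difference of these densities is the derivative of $Cz^\al(1-z)^\be$. Its
integral over $(0,e)$ is $I_e(\al,\be+1)-I_e(\al+1,\be)$, which equals
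$\ka(\al,\be)$ by \eqref{eq:kappa}.
\end{proof}

\section{Bounds on the Equipoint}\label{sec:bounds}

In this section the interval $(e,1)$ is folded onto $(0,e)$ by inverting the odds
$z/(1-z)$ about their value at $e$. Both bounds are then read off from a single
sign change.

\begin{proof}[Proof of Theorem {\rm\ref{thm:bounds}}]
Put $n=\al+\be$, $e=e_{\al,\be}$, $r=e/(1-e)$ and $\la=\al/(\be r)$. For
$0<x\le1$ let
\[
 u(x)=\frac{x^{\al-1}}{(1+rx)^{n+1}},\qquad v(x)=\frac{x^{\be-1}}{(r+x)^{n+1}} .
\]
Substitute $z=rx/(1+rx)$ on $(0,e)$ and $z=r/(r+x)$ on $(e,1)$. By
\eqref{eq:densities},
\begin{align*}
 \int_0^e\varrho_{\al,\be+1}&=Cr^\al\,\al\int_0^1u\,dx, &
 \int_e^1\varrho_{\al+1,\be}&=Cr^\al\,\be r\int_0^1v\,dx,\\
 \int_e^1\varrho_{\al,\be+1}&=Cr^\al\,\al\int_0^1xv\,dx, &
 \int_0^e\varrho_{\al+1,\be}&=Cr^\al\,\be r\int_0^1xu\,dx .
\end{align*}
By \eqref{eq:equi}, the two quantities in each row are equal. Thus
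\begin{equation}\label{eq:fold}
 \int_0^1v\,dx=\la\int_0^1u\,dx,\qquad \int_0^1xu\,dx=\la\int_0^1xv\,dx .
\end{equation}
The function $\ell=\log(v/u)$ satisfies $\ell(0+)=+\infty$, $\ell(1)=0$ and
\begin{equation}\label{eq:ell}
 x\ell'(x)=\be-\al+\frac{(n+1)(r^2-1)}{1+r^2+r\,(x+1/x)} .
\end{equation}

\emph{The lower bound.} If $v>u$ throughout $(0,1)$, the first equation in
\eqref{eq:fold} would give $\la>1$ and the second $\la<1$. So $\ell\le0$ somewhere
in $(0,1)$. Since $\ell(1)=0$, it follows that $\ell'\ge0$ somewhere in $(0,1)$.
As $\be<\al$, formula \eqref{eq:ell} now forces $r>1$, and therefore $x\ell'(x)$
is strictly increasing on $(0,1]$. Consequently
\[
 0<\ell'(1)=\be-\al+(n+1)\,\frac{r-1}{r+1},
\]
which rearranges to $(2\be+1)r>2\al+1$.

\emph{The upper bound.} Because $x\ell'(x)$ is strictly increasing and
$\ell'(1)>0$, the function $\ell$ first decreases strictly from $+\infty$ and then
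increases strictly to $0$. Hence there is $c\in(0,1)$ with $v>u$ on $(0,c)$ and
$v<u$ on $(c,1)$. By \eqref{eq:fold},
\[
 0<\int_0^1(c-x)(v-u)\,dx=(\la-1)\int_0^1(cu+xv)\,dx .
\]
So $\la>1$, that is, $r<\al/\be$.
\end{proof}

\section{Monotonicity in the Signature}\label{sec:mono}

We now differentiate the product formula. The upper bound in \eqref{eq:bounds}
controls the motion of the equipoint, and the lower bound controls the remaining
terms.

\begin{proof}[Proof of Theorem {\rm\ref{thm:mono}}]
Fix $n$ and regard $\be=n-\al$, $e=e_{\al,\be}$ and $\ka=\ka(\al,\be)$ as functions
of $\al\in(0,n)$. The function
\[
 F(\al,p)=I_p(\al,n-\al+1)+I_p(\al+1,n-\al)
\]
is continuously differentiable on $(0,n)\times(0,1)$, with $\partial_pF>0$. Also
$\partial_\al F\le0$. Indeed, a beta variable can be written as $Y/(Y+Y')$ with
independent gamma variables $Y,Y'$, so it increases stochastically with its first
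parameter and decreases with its second. By the implicit function theorem, $e$
and $\ka$ are continuously differentiable and $e'\ge0$.

Let $\psi=\Gamma'/\Gamma$ and $h(x)=\log(x+\frac12)-\psi(x+1)$. The function $h$ is
strictly increasing for $x>0$, since
\[
 \psi'(x+1)=\sum_{k=1}^\infty\frac1{(x+k)^2}
 <\sum_{k=1}^\infty\Big(\frac1{x+k-\frac12}-\frac1{x+k+\frac12}\Big)
 =\frac1{x+\frac12} .
\]
The logarithmic derivative of \eqref{eq:product} is
\[
 \frac{\ka'}\ka=\Big(\frac\al e-\frac\be{1-e}\Big)e'
 +\Big(\log\frac e{1-e}-\psi(\al+1)+\psi(\be+1)\Big).
\]
Suppose $\al>n/2$, so that $\al>\be$. The first summand is nonnegative by the upper
bound in \eqref{eq:bounds}. The second exceeds $h(\al)-h(\be)>0$ by the lower
bound. Thus $\ka'>0$ on $(\frac n2,n)$, and continuity at $\frac n2$ finishes the
proof.
\end{proof}

\section{Proof of Theorem \ref{thm:value}}\label{sec:finish}

By Theorem \ref{thm:mono} with $n=d/2$, the minimum in Proposition
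\ref{prop:reduce} occurs at $s=\lceil d/2\rceil$, $t=\lfloor d/2\rfloor$. Hence
$1/\vt(d)=\ka(s/2,t/2)$.

Since $I_{1-p}(\be,\al+1)=1-I_p(\al+1,\be)$, the second equation in \eqref{eq:ab}
says precisely that $b/(a+b)=e_{s/2,\,t/2}$. Together with $sa+tb=d$, this
determines one pair $a,b$. Lemma \ref{lem:two} shows that $J(s,t;a,b)$ is a
minimizer, and \eqref{eq:kappa} gives the stated value of $1/\vt(d)$.

If $d$ is even, then $s=t$ and $a=b=1$ solves \eqref{eq:ab}. So the equipoint is
$\frac12$, and \eqref{eq:product} becomes
\[
 \frac1{\vt(d)}=\frac{\Gamma\big(1+\frac d2\big)}
 {2^{d/2}\,\Gamma\big(1+\frac d4\big)^2}
 =\frac{\Gamma\big(\frac12+\frac d4\big)}{\sqrt\pi\,\Gamma\big(1+\frac d4\big)} .
\]
The last step is Legendre's duplication formula
$\sqrt\pi\,\Gamma(2z)=2^{2z-1}\Gamma(z)\Gamma(z+\frac12)$ at
$z=\frac12+\frac d4$. \qed

\begin{thebibliography}{HKMS}

\bibitem[AOW]{AOW}
I.~Arab, P.~E. Oliveira, T.~Wiklund,
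\emph{Convex transform order of Beta distributions with some consequences},
arXiv:2005.08204.

\bibitem[BtN]{BtN}
A.~Ben-Tal, A.~Nemirovski,
\emph{On tractable approximations of uncertain linear matrix inequalities affected
by interval uncertainty}, SIAM J. Optim. 12 (2002), 811--833.

\bibitem[BN]{BN}
A.~Bluhm, I.~Nechita,
\emph{Maximal violation of steering inequalities and the matrix cube},
Quantum 6 (2022), 656; arXiv:2105.11302.

\bibitem[GM]{GM}
R.~A. Groeneveld, G.~Meeden,
\emph{The mode, median, and mean inequality},
Amer. Statist. 31 (1977), 120--121.

\bibitem[HKMS]{HKMS}
J.~W. Helton, I.~Klep, S.~McCullough, M.~Schweighofer,
\emph{Dilations, linear matrix inequalities, the matrix cube problem and beta
distributions}, Mem. Amer. Math. Soc. 257 (2019), no.~1232; arXiv:1412.1481.
Numbering refers to the arXiv version.

\bibitem[PR]{PR}
O.~Perrin, E.~Redside,
\emph{Generalization of Simmons' theorem},
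Statist. Probab. Lett. 77 (2007), 604--606.

\bibitem[Sim]{Sim}
T.~C. Simmons,
\emph{A new theorem in probability},
Proc. London Math. Soc. 26 (1894), 290--325.

\bibitem[vZ]{vZ}
W.~R. van Zwet,
\emph{Mean, median, mode II},
Statist. Neerlandica 33 (1979), 1--5.

\bibitem[Wer]{Wer}
R.~F. Werner,
\emph{Quantum states with Einstein--Podolsky--Rosen correlations admitting a
hidden-variable model}, Phys. Rev. A 40 (1989), 4277--4281.

\end{thebibliography}

\end{document}
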